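\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
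\newcommand{\wX}{\widetilde{X}}
\newcommand{\vph}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\ddc}{\mathrm{d}\mathrm{d}^{\mathrm{c}}}

\title{Sharp and uniform comparison of Lelong numbers on complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on an irreducible germ of multiplicity $e$, the Demailly--Lelong number of a plurisubharmonic function is at most $U_{e-1}(q)$ times its slope. Here $U_{e-1}$ is a Chebyshev polynomial and $q$ is a contact exponent of the branch locus of a projection. The constant is optimal for every $e$ and every rational $q$. It is locally bounded, also in families, which answers a question of Pan. For varieties of degree $d\geq 100e$, we show that the best constant is $(\Theta(d^3/e))^{e-1}$ in every dimension $n \geq 2$. We also answer a second question of Pan: extremal functions always exist, but in general none of them has analytic singularities.
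\end{abstract}

\maketitle

\section*{Introduction}

At a singular point of a complex space, the classical definitions of the Lelong number cease to agree. Let $(X,x)$ be a reduced and irreducible germ of dimension $n\geq2$, and let $\psi_x=(\sum|f_i|^2)^{1/2}$, where the $f_i$ generate the maximal ideal $\fm=\fm_{X,x}$. Demailly \cite{Dem82,Dem85} attached to a plurisubharmonic (psh) germ $\vph$ its \emph{slope} and its \emph{Demailly--Lelong number},
\begin{gather*}
 s(\vph,x)=\sup\{\gamma\geq0 \mid \vph\leq\gamma\log\psi_x+O(1)\},\\
 \nu(\vph,x)=\lim_{r\to0}\int_{\{\psi_x<r\}}\ddc\vph\wedge(\ddc\log\psi_x)^{n-1}.
\end{gather*}
One always has $\mult(X,x)\,s(\vph,x)\leq\nu(\vph,x)$, where $\mult$ is the Hilbert--Samuel multiplicity. This article is about the best constant in the opposite direction,
\[
 \Lambda(X,x):=\inf\{C \mid \nu(\vph,x)\leq C\,s(\vph,x)\text{ for all psh germs }\vph\}.
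\]
Pan \cite[Thm.~A]{Pan} proved that $\Lambda(X,x)$ is finite, by establishing a formula for $\nu$ conjectured in \cite[Rmk.~A.5]{BBEGZ}. The constant obtained there depends on a log resolution and on a K\"ahler form on it. Pan asked whether $\Lambda(X,x)$ is bounded on compact sets, whether it is controlled by a bounded algebraic invariant, and whether it is attained by a function with analytic singularities \cite[Questions~3.6 and~3.7]{Pan}.

\smallskip
For $\vph=\log|f|$ with $f$ holomorphic, the comparison is a form of the theorem of Izumi and Rees \cite{Izu,Rees}, and more is known. Building on Wang \cite{Wang}, Adamus--Bierstone--Milman \cite[Thm.~1.3]{ABM} proved a uniform version of Izumi's product estimate on Nash subanalytic sets. Polstra \cite[Main Thm.~2]{Pol} proved that, for regular functions on a normal algebraic variety, one constant works at all points. At algebraic singularities of klt type, Luo--Polstra \cite{LP} obtained an explicit constant, namely $n\mult(X,x)$ divided by the $F$-signature.

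\smallskip
Our main result is an explicit and sharp bound, valid for all psh functions and all irreducible germs. Consider a finite map $p:(X,x)\to(\BC^n,0)$ with $|p|\asymp\psi_x$, such as a generic linear projection. Cut its branch locus by a generic plane, and take the largest order of contact between two Puiseux roots of the resulting curve. The infimum of these numbers over $p$ is the \emph{contact exponent} $q(X,x)\geq1$ (Definition~\ref{def:q}). Let $U_k$ be the Chebyshev polynomials of the second kind:
\[
 U_{-1}=0,\qquad U_0=1,\qquad U_{k+1}(q)=2q\,U_k(q)-U_{k-1}(q).
\]

\begin{bigthm}\label{thm:A}
Let $(X,x)$ be a reduced and irreducible germ of dimension $n\geq2$, multiplicity $e$ and contact exponent $q$. Then every psh germ $\vph$ satisfies
\[
 \nu(\vph,x)\leq U_{e-1}(q)\cdot s(\vph,x).
\]
For all $n\geq2$, $e\geq2$ and all rational $q\geq1$, there is a normal germ with these invariants for which $\Lambda(X,x)=U_{e-1}(q)$.
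\end{bigthm}

For example, the singularity $\mathrm A_k$ has $e=2$ and $q=(k+1)/2$, and we recover the sharp constant $k+1$ found in \cite{Pan}. Since $U_{e-1}(1)=e$, we also get $\nu=e\cdot s$ whenever $q=1$. This covers all irreducible cones, however singular their base.

\smallskip
Together with Theorem~\ref{thm:A}, the next result answers both parts of \cite[Question~3.6]{Pan}, which concerns the case where $T$ is a point.

\begin{bigthm}\label{thm:B}
Let $g:\CX\to T$ be a holomorphic map of complex spaces whose fibres $X_\tau$ are reduced of pure dimension $n\geq2$, and let $K\subset\CX$ be compact. Then $\mult(V,x)$ and $q(V,x)$ are bounded as $x$ ranges over $K$ and $(V,x)$ over the irreducible components of $(X_{g(x)},x)$. Hence there is a constant $C_K$ such that
\[
 \nu(\vph,x)\leq C_K\cdot s(\vph,x)
\]
for all these germs $(V,x)$ and all psh germs $\vph$ on them.
\end{bigthm}

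For projective varieties one can ask for a bound in terms of the degree. Let $\Lambda_n(d,e)$ be the supremum of $\Lambda(X,x)$ over all $n$-dimensional varieties $X$ of degree at most $d$, in any projective space, and all points $x$ of multiplicity $e$ at which $X$ is analytically irreducible.

\begin{bigthm}\label{thm:C}
For all $n\geq2$, $e\geq2$ and $d\geq100e$,
\[
 \Big(\frac{d^3}{1000\,e}\Big)^{e-1}\leq\Lambda_n(d,e)\leq\Big(\frac{4d^3}{e}\Big)^{e-1}.
\]
The upper bound holds for all $d\geq e$. In particular, $\log\max_e\Lambda_n(d,e)\asymp d\log d$ as $d\to\infty$, uniformly in $n$.
\end{bigthm}

Finally, the answer to \cite[Question~3.7]{Pan} is negative. The algebraic formula for $\Lambda$ that a positive answer would have given \cite[Rmk.~3.8]{Pan} is nevertheless true.

\begin{bigthm}\label{thm:D}
Let $(X,x)$ be a reduced and irreducible germ of dimension $n\geq2$.
\begin{enumerate}
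\item One has $\Lambda(X,x)=\sup_\fa \mathrm e(\fa^{[1]};\fm^{[n-1]})/\overline{\ord}_x(\fa)$, where $\fa$ ranges over the $\fm$-primary ideals, $\mathrm e$ is the mixed multiplicity and $\overline{\ord}_x(\fa)=\lim_k\ord_x(\fa^k)/k$.
\item The ratio $\nu/s$ takes the value $\Lambda(X,x)$ at some psh germ that is locally bounded off $x$.
\item For every $n\geq2$, there is a normal germ on which no psh function with analytic singularities attains this value.
\end{enumerate}
\end{bigthm}

\subsection*{Organization of the article}
\begin{itemize}
\item Section~\ref{sec:main} contains the estimate of Theorem~\ref{thm:A} and the proof of Theorem~\ref{thm:B}. The idea is that a sharp corner in the Newton polygon of a holomorphic function would disconnect $X$.
\item Section~\ref{sec:sharp} constructs the germs for which Theorem~\ref{thm:A} is an equality.
\item Section~\ref{sec:degree} treats projective varieties (Theorem~\ref{thm:C}).
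\item Section~\ref{sec:ext} proves Theorem~\ref{thm:D} and ends with comments on the hypotheses.
\end{itemize}

\section{Lelong numbers versus the branch locus}\label{sec:main}

\subsection{Preliminaries}
We take $\ddc=\frac{\mathrm i}{\pi}\partial\bar\partial$. A psh function on $X$ is locally the restriction of a psh function under an embedding in $\BC^N$, and is not identically $-\infty$ on any open set. Unless stated otherwise, $(X,x)$ is reduced and irreducible, of dimension $n\geq2$ and multiplicity $e$. For $0\neq f\in\fm$, we write $\nu(f)$ and $s(f)$ for the invariants of $\log|f|$ at $x$.

Let $\pi:\wX\to X$ be a projective log resolution of $\fm$, with $\fm\CO_{\wX}=\CO(-E)$ and $E=\sum m_iE_i$. Let $a_i(\vph)$ be the generic Lelong number of $\pi^*\vph$ along $E_i$. By \cite[Thm.~A and Lem.~1.4]{Pan},
\begin{equation}\label{eq:Pan}
 \nu(\vph,x)=\sum_ia_i(\vph)\,\big(E_i\cdot(-E)^{n-1}\big),\qquad s(\vph,x)=\min_i\frac{a_i(\vph)}{m_i}.
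\end{equation}
These formulas are stated there for locally irreducible spaces, but their proofs do not use this assumption. For $\vph=\log|f|$ one has $a_i(\vph)=\ord_{E_i}f$. In that case \eqref{eq:Pan} goes back to Rees, and it holds on any normal modification on which $\fm$ becomes invertible.

\smallskip
Let $\Delta=\{\delta=0\}\subset(\BC^n,0)$ be a reduced hypersurface germ of multiplicity $m$. For $u,v\in\BC^n$, set $\delta_{u,v}(t,y)=\delta(tu+yv)$. If $v$ is not in the tangent cone of $\Delta$, then $\delta_{u,v}$ has $m$ Puiseux roots $y_i(t)=O(|t|)$. They are distinct for generic $(u,v)$, and we set
\[
 q(\Delta):=\max_{i\neq j}\ord_t(y_i-y_j)\qquad\text{for generic }(u,v),
\]
with $q(\Delta):=1$ if $m\leq1$. This is well defined: the Taylor coefficients of $\prod_{i\neq j}(Y-y_i+y_j)$ are regular functions of $(u,v)$, so its Newton polygon is constant on a dense Zariski open set. Clearly $q(\Delta')\leq q(\Delta)$ if $\Delta'\subset\Delta$. When $n=2$, any basis $(u,v)$ with $v$ not tangent to $\Delta$ computes $q(\Delta)$, because the contact orders are determined by the characteristic exponents and intersection numbers of the branches.

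The number $\kappa(u,v)=\dim\BC\{t,y\}/(\delta_{u,v},\partial_y\delta_{u,v})$ is upper semicontinuous in $(u,v)$. Whenever $\delta(yv)\not\equiv0$, it equals $\sum_{i\neq j}\ord_t(y_i-y_j)$, the sum being over the roots that tend to $0$. Therefore
\begin{equation}\label{eq:kappa}
 q(\Delta)\leq\max\{1,\kappa(u,v)/2\}\qquad\text{for \emph{every} }(u,v).
\end{equation}

We call a finite map $p:(X,x)\to(\BC^n,0)$ \emph{transversal} if $|p|\asymp\psi_x$. Such a map has degree $e$. A linear projection is transversal when its kernel meets the tangent cone of $X$ only at $0$. Let $p':X'\to\BC^n$ be the composite of $p$ with the normalization. By purity, its branch locus $\Delta_p$ is a hypersurface or is empty.

\begin{defn}\label{def:q}
The \emph{contact exponent} of $(X,x)$ is $q(X,x):=\inf\{q(\Delta_p)\mid p\text{ transversal}\}$.
\end{defn}

\subsection{Proof of the estimate in Theorem~\ref{thm:A}}
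We first reduce to holomorphic functions. This is an adaptation of Demailly's approximation technique \cite{Dem92}.

\begin{lem}\label{lem:approx}
For every psh germ $\vph$ there are $0\neq f_k\in\fm$ with $\frac1k\ord_{E_i}f_k\to a_i(\vph)$ for all $i$. Consequently,
\[
 \Lambda(X,x)=\sup_{0\neq f\in\fm}\nu(f)/s(f).
\]
\end{lem}

\begin{proof}
Write $\ddc\pi^*\vph=[D]+R$, where $D=\sum a_iE_i$, $a_i=a_i(\vph)$ and $R\geq0$. Choose points $y_i\in E_i$, lying on no other component of $E$, at which $R$ has Lelong number zero. Choose smooth curvature forms $\theta_i$ of the bundles $\CO(E_i)$. Choose also a quasi-psh function $\chi$ that is smooth off the $y_i$ and equals $n\log|z-y_i|$ in coordinates near $y_i$.

Shrink $X$ to a relatively compact Stein neighbourhood of $x$. Then $\wX$ is weakly pseudoconvex and carries a line bundle $A$ with positive curvature form $\omega$. The bundle $\CO(-\lfloor kD\rfloor)$ has a singular metric with curvature $kR+\sum(ka_i-\lfloor ka_i\rfloor)\theta_i$. Set $L_k=lA-\lfloor kD\rfloor$ and add $\chi$ to the weight. For $l$ large, \emph{independently of $k$}, we obtain a singular metric on $L_k-K_{\wX}$ with curvature at least $\omega$.

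The Lelong numbers of $kR$ are less than $1$ near $y_i$. By Skoda's lemma, $y_i$ is therefore an isolated zero of the multiplier ideal $\mathcal I_k$ of this metric. Nadel's theorem on weakly pseudoconvex K\"ahler manifolds \cite[Thm.~5.11]{Dem12} gives $H^1(\wX,L_k\otimes\mathcal I_k)=0$. Hence $L_k$ has a section that vanishes at none of the $y_i$.

Multiply this section by a fixed nonzero section of $-lA$, which exists by Cartan's Theorem~A, and by a fixed universal denominator in $\fm$. We get $f_k\in\fm$ with $\ord_{E_i}f_k=\lfloor ka_i\rfloor+c_i$, where $c_i$ does not depend on $k$. The last assertion follows from \eqref{eq:Pan}.
\end{proof}

Fix a transversal map $p$ and $0\neq f\in\fm$. The characteristic polynomial of $f$ is
\[
 P(z,T)=\prod_{p'(\xi)=z}\big(T-f(\xi)\big)=\sum_{j=0}^e\sigma_j(z)\,T^{e-j}.
\]
Its coefficients are holomorphic near $0\in\BC^n$, with $\sigma_0=1$ and $\sigma_e\not\equiv0$. The \emph{Newton polygon} of $f$ is the largest convex sequence $N_0=0,N_1,\dots,N_e$ such that $N_j\leq\ord_0\sigma_j$ for all $j$. The following description is classical (cf.\ \cite{Hic}).

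\begin{lem}\label{lem:newton}
One has $s(f)=N_1$ and $\nu(f)=N_e$.
\end{lem}

\begin{proof}
The roots of $P$ are $O(|z|^\gamma)$ if and only if $\sigma_j=O(|z|^{j\gamma})$ for all $j$. Thus $s(f)=\min_{j\geq1}\ord_0\sigma_j/j=N_1$. By Demailly's comparison theorem \cite[Thm.~4]{Dem82}, we may replace $\psi_x$ by $|p|$ in the definition of $\nu$. Then $\nu(f)$ is the Lelong number at $0$ of $p_*\ddc\log|f|=\ddc\log|\sigma_e|$, which is $\ord_0\sigma_e=N_e$.
\end{proof}

Irreducibility enters through the next lemma, a standard argument of Zariski--van Kampen type.

\begin{lem}\label{lem:connected}
Let $(u,v)$ be generic and $R$ large. For small $t\neq0$, set $D_t=\{tu+yv \mid |y|<R|t|\}$. Then $p'^{-1}(D_t\setminus\Delta_p)$ is connected.
\end{lem}

\begin{proof}
Choose linear coordinates $(w,y)$ with $u=(u',0)$ and $v=(0,1)$. On a small polydisc $W\times\{|y|<\vep\}$, the set $\Delta_p$ is defined by a reduced Weierstrass polynomial whose roots satisfy $|y|<\vep/2$. Let $W_0\subset W$ be the set where these roots are distinct, and put
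\[
 M=p'^{-1}\big((W_0\times\{|y|<\vep\})\setminus\Delta_p\big).
\]
As $(X,x)$ is irreducible, $M$ is the complement of a proper analytic subset in a connected normal space. So $M$ is connected.

The map $M\to W_0$ is a locally trivial fibration. It has a section, obtained by lifting the simply connected set $W\times\{3\vep/4\}$. By the homotopy exact sequence, its fibres are connected. For small $t\neq0$ we have $tu'\in W_0$, and the branch points over $tu'$ are $O(|t|)$. The fibre therefore stays connected when the disc $\{|y|<\vep\}$ is shrunk to $D_t$.
\end{proof}

The key step is a bound on the corners of the Newton polygon.

\begin{prop}\label{prop:corner}
Let $q=q(\Delta_p)$. Then $N_{k+1}+N_{k-1}\leq2q\,N_k$ for $0<k<e$.
\end{prop}

\begin{proof}
Set $\gamma=(N_{k+1}+N_{k-1})/2$ and $\lambda=(N_{k+1}-N_{k-1})/2$. Suppose that $\gamma>qN_k$. Since $q\geq1$, the index $k$ is a vertex of the polygon, so $\ord_0\sigma_k=N_k$. By convexity,
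\begin{equation}\label{eq:convex}
 N_j\geq\gamma+(j-k)\lambda\qquad\text{for all }j\neq k.
\end{equation}
Take $(u,v)$ generic. Then $\sigma_k(tu+yv)$ is a unit times $\prod_{l=1}^{N_k}(y-\eta_l(t))$, with $\eta_l=O(|t|)$. The branch points $y_1(t),\dots,y_m(t)$ are $O(|t|)$ and satisfy $|y_i-y_j|\geq c|t|^q$ for some $c>0$.

\emph{A connected region on which $\sigma_k$ is large.} Let $L=m+N_k$ and $\rho=c|t|^q/(3L)$. Consider the $L$ closed discs of radius $\rho$ centred at the $y_i(t)$ and the $\eta_l(t)$. Whenever two discs meet, replace them by a disc that contains both and whose radius is the sum of their radii. We end with disjoint closed discs of diameter at most $2L\rho<c|t|^q$. Each of them contains at most one branch point, and they all lie in $D_t$ if $R$ is large.

Let $\Omega_t$ be their complement in $D_t$. The map $\pi_1(\Omega_t)\to\pi_1(D_t\setminus\Delta_p)$ is onto, so $p'^{-1}(\Omega_t)$ is connected by Lemma~\ref{lem:connected}. On $\Omega_t$ we have
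\[
 |\sigma_k|\geq c'|t|^{qN_k}\qquad\text{and}\qquad|\sigma_j|\leq C|t|^{N_j}\quad\text{for all }j,
\]
with positive constants independent of $t$.

\emph{Separation of the roots.} Let $z\in\Omega_t$ and $|T|=|t|^\lambda$. By \eqref{eq:convex},
\[
 \sum_{j\neq k}|\sigma_j(z)T^{e-j}|\leq eC\,|t|^{\gamma+(e-k)\lambda},\qquad |\sigma_k(z)T^{e-k}|\geq c'|t|^{qN_k+(e-k)\lambda}.
\]
For small $t$ the $k$-th term dominates. By Rouch\'e's theorem, $P(z,\cdot)$ has $e-k$ roots inside the circle $|T|=|t|^\lambda$, none on it, and $k$ outside. So the continuous function $|f|-|t|^\lambda$ takes both signs on the connected set $p'^{-1}(\Omega_t)$ and never vanishes there. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem~\ref{thm:A}]
Let $q=q(\Delta_p)$ and $u_k=U_{k-1}(q)$, which is positive for $k\geq1$. Set $W_k=N_{k+1}u_k-N_ku_{k+1}$. Then $W_0=0$, and Proposition~\ref{prop:corner} gives
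\[
 W_k-W_{k-1}=u_k\,(N_{k+1}+N_{k-1}-2qN_k)\leq0\qquad(0<k<e).
\]
Hence $N_k/u_k$ is nonincreasing, and $N_e\leq U_{e-1}(q)N_1$. Lemmas~\ref{lem:approx} and~\ref{lem:newton} now yield $\Lambda(X,x)\leq U_{e-1}(q(\Delta_p))$. It remains to take the infimum over $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
It suffices to work near one point $x_0\in\CX$. Embed a neighbourhood of it in $\BC^N$, with $x_0=0$. Let $\tau_0=g(x_0)$, and choose $p_0\in H:=\operatorname{Hom}(\BC^N,\BC^n)$ finite on $(X_{\tau_0},x_0)$. A projection that is transversal at $x_0$ need not be so at nearby points. We therefore treat the projection as a parameter and consider
\[
 \Pi:\CX\times H\longrightarrow(T\times H)\times\BC^n,\qquad(x,p)\longmapsto\big((g(x),p),\,p(x)\big).
\]
Write $\theta=(\tau,p)$ and $\theta_0=(\tau_0,p_0)$. The point $(x_0,p_0)$ is isolated in its fibre. So $\Pi$ restricts to a finite map between neighbourhoods of $(x_0,p_0)$ and $(\theta_0,0)$, and we may assume that its fibres have at most $e_0$ points.

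Let $\mathcal R$ be the support of the sheaf of relative differentials of $\Pi$. Off $\mathcal R$, the map $p:X_\tau\to\BC^n$ is an immersion, hence a local isomorphism because $X_\tau$ has pure dimension $n$. Since $X_{\tau_0}$ is reduced, $\mathcal R$ meets it in a nowhere dense set. Thus the analytic set $\Pi(\mathcal R)$ does not contain the germ of $\{\theta_0\}\times\BC^n$. By Weierstrass preparation, after shrinking and choosing linear coordinates $(w,y)$ on $\BC^n$, it is contained in $\{Q=0\}$, where $Q(\theta,w,y)$ is a monic polynomial in $y$.

Let $y_1,\dots,y_m$ be the roots of $Q$. The subdiscriminants
\[
 \delta_k(\theta,w)=\sum_{|I|=k}\ \prod_{i,j\in I,\ i<j}(y_i-y_j)^2\qquad(1\leq k\leq m)
\]
are holomorphic. For each $k$, the analytic sets $\{(\theta,w)\mid\ord_w\delta_k(\theta,\cdot)\geq l\}$ decrease with $l$, so they are stationary on compact sets. After shrinking again, there is thus an $M$ such that each $\ord_w\delta_k(\theta,\cdot)$ is either infinite or at most $M$.

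Fix $\theta$. Let $Q_\theta$ be the square-free part of $Q(\theta,\cdot,\cdot)$, and let $k$ be its degree in $y$. Then $\delta_k(\theta,\cdot)$ is a positive integer multiple of the discriminant of $Q_\theta$. This discriminant is not identically zero, so it has order at most $M$ at every point. Apply \eqref{eq:kappa} with $v=(0,1)$ and $u=(u',0)$, where $u'$ is generic. It shows that the hypersurface $\{Q_\theta=0\}$ has $q\leq\max\{1,M/2\}$ at each of its points.

Now let $x$ be close to $x_0$, and let $(V,x)$ be a component of $(X_{g(x)},x)$. Choose $p$ close to $p_0$ such that $p-p(x)$ is transversal for $(V,x)$. Its degree on $(V,x)$ is at most $e_0$, and its branch locus lies in $\{Q_\theta=0\}$ for $\theta=(g(x),p)$. Hence $\mult(V,x)\leq e_0$ and $q(V,x)\leq\max\{1,M/2\}$. Theorem~\ref{thm:A} gives the constant $C_K$. \qed

\section{Sharpness of the Chebyshev bound}\label{sec:sharp}

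The examples of this section and the next are surfaces with a modification of the following shape.

\begin{lem}\label{lem:chain}
Let $(X,x)$ be a reduced germ of pure dimension $2$, and let $Y\to X$ be a normal modification with $\fm\CO_Y=\CO(-F)$. Assume that $F=F_1+\dots+F_e$, where the $F_i$ are distinct $\BQ$-Cartier prime divisors, and that for some rational $r>0$,
\[
 F\cdot F_i=-1,\qquad F_i\cdot F_{i+1}=1/r,\qquad F_i\cap F_j=\emptyset\quad\text{if }|i-j|\geq2.
\]
Then $(X,x)$ is irreducible of multiplicity $e$, and $\Lambda(X,x)\geq U_{e-1}(1+r/2)\geq r^{e-1}$.
\end{lem}

\begin{proof}
The germ is irreducible because $Y$ is normal and $F$ is connected. Its multiplicity is $-F^2=e$. Put $u_k=U_{k-1}(1+r/2)$ and $a_k=u_k-u_{k-1}$. Then $a_1=1$ and $a_{k+1}-a_k=ru_k$. In particular, $(a_k)$ is increasing and $u_{k+1}\geq ru_k$. For $D=\sum a_kF_k$ we find
\[
 D\cdot F_k=-a_k+\frac1r\sum_{|j-k|=1}(a_j-a_k)=\begin{cases}0&\text{if }k<e,\\-u_e&\text{if }k=e.\end{cases}
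\]
So $-(D+\vep F)$ is ample near $F$ for every rational $\vep>0$. For $l$ large and divisible, a general section of $\CO(-l(D+\vep F))$ is a holomorphic function of order $l(a_k+\vep)$ along each $F_k$. After multiplication by a fixed universal denominator, it lies in $\fm$. Apply \eqref{eq:Pan}, and let $l\to\infty$ and then $\vep\to0$. This gives $\Lambda(X,x)\geq\sum a_k/\min a_k=u_e$.
\end{proof}

\begin{rmk}\label{rmk:product}
Let $p$ be transversal for $X$. Then $p\times\mathrm{id}$ is transversal for $X\times\BC^l$, with branch locus $\Delta_p\times\BC^l$, and a function on $X$ keeps its characteristic polynomial. So passing from $X$ to $X\times\BC^l$ preserves the multiplicity, does not increase $q$, and does not decrease $\Lambda$.
\end{rmk}

\begin{proof}[End of the proof of Theorem~\ref{thm:A}]
For $e\geq2$, the polynomial $U_{e-1}$ is strictly increasing on $[1,\infty)$. By the estimate already proved and Remark~\ref{rmk:product}, it suffices to find a normal surface germ of multiplicity $e$ with $q(X,x)\leq q$ and $\Lambda(X,x)\geq U_{e-1}(q)$.

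For $q=1$, take the cone over a smooth plane curve of degree $e$. The branch locus of a linear projection is a union of lines, and $\log\psi_x$ has ratio $e=U_{e-1}(1)$.

Now let $q=1+c/b$, where $b$ and $c$ are positive integers. Let $\widetilde\BB$ be the blowup at $0$ of the unit ball $\BB\subset\BC^2_{t,y}$, and let $\xi=y/t:\widetilde\BB\to\BP^1$. For $1\leq i<e$, put $\eta_i=\xi-5i$. Over $\{|\eta_i|<2\}$ consider the normal double cover
\begin{equation}\label{eq:double}
 w^2=\eta_i^{2b}-t^{2c}.
\end{equation}
Over $\{1<|\eta_i|<2\}$ it splits into the two sheets $w=\pm\eta_i^b(1-t^{2c}\eta_i^{-2b})^{1/2}$. Take $e$ numbered copies of $\{|\eta_i|>1\text{ for all }i\}$. Over $\{|\eta_i|<2\}$, extend the copies $i$ and $i+1$ by \eqref{eq:double}, and extend the others trivially. This defines a normal surface $Y$, finite of degree $e$ over $\widetilde\BB$.

The exceptional curve of $\widetilde\BB$ pulls back to a reduced chain $F=F_1+\dots+F_e$. Each $F_i$ maps isomorphically onto that curve, so $F\cdot F_i=-1$. In \eqref{eq:double}, the curves $F_i$ and $F_{i+1}$ are $\{t=0,\ w=\pm\eta_i^b\}$, and the functions $\eta_i^b\mp w$ have divisors $2cF_i$ and $2cF_{i+1}$. The first function restricts to $2\eta_i^b$ on $F_{i+1}$. Hence $F_i\cdot F_{i+1}=b/2c=1/r$, with $r=2(q-1)$.

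Let $Y\to X\xrightarrow{p}\BB$ be the Stein factorization. Then $X$ is normal and $F$ is contracted to a point $x$. As $F$ is reduced,
\[
 \CO(-F)=(t,y)\CO_Y\subset\fm\CO_Y\subset\CO(-F).
\]
So $p$ is transversal, and Lemma~\ref{lem:chain} gives $\Lambda(X,x)\geq U_{e-1}(q)$. The Puiseux roots of $\Delta_p$ are $y=5jt+\zeta t^q$, with $1\leq j<e$ and $\zeta^{2b}=1$. Therefore $q(X,x)\leq q(\Delta_p)=q$.
\end{proof}

\section{Estimates for projective varieties}\label{sec:degree}

\subsection{The upper bound in Theorem~\ref{thm:C}}
The next lemma refines the propagation along the dual graph used in \cite{BFJ} and \cite[Lem.~A.4]{BBEGZ}. That argument loses one factor for each curve of a path. Here only $e-1$ factors appear.

\begin{lem}\label{lem:graph}
Let $(S,x)$ be an irreducible surface germ of multiplicity $e\geq2$. Suppose that $\fm$ becomes invertible on a resolution having $N$ irreducible curves over $x$. Then
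\[
 \Lambda(S,x)\leq\Big(2+\frac{N-1}{e-1}\Big)^{e-1}.
\]
\end{lem}

\begin{proof}
Write $\fm\CO=\CO(-E)$ with $E=\sum m_iE_i$. For $0\neq f\in\fm$, set
\[
 v_i=\ord_{E_i}(f)/m_i,\qquad c_{ij}=m_im_j\,E_i\cdot E_j,\qquad w_i=-m_i\,E\cdot E_i.
\]
The $w_i$, and the $c_{ij}$ with $i\neq j$, are nonnegative integers. Moreover $\sum w_i=e$, $\nu(f)=\sum w_iv_i$ and $s(f)=\min v_i$. The strict transform of $\operatorname{div}f$ meets $E_i$ nonnegatively, which reads
\[
 \sum_{j\neq i}c_{ij}(v_j-v_i)\leq w_iv_i.
\]
Sum over all $i$ with $v_i<\lambda$. The terms with $v_j<\lambda$ cancel in pairs, and we get
\begin{equation}\label{eq:flux}
 \sum_{v_i<\lambda\leq v_j}c_{ij}(v_j-v_i)\leq\Sigma(\lambda):=\sum_{v_i<\lambda}w_iv_i.
\end{equation}
List the $v_i$, each repeated $w_i$ times, as $b_1\leq\dots\leq b_e$, and put $B_k=b_1+\dots+b_k$. The dual graph is connected and $\Sigma(b_1)=0$, so \eqref{eq:flux} shows that no $v_i$ is smaller than $b_1$. Thus $s(f)=B_1$ and $\nu(f)=B_e$.

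Choose a path with at most $N-1$ edges from a vertex of value $b_1$ to a vertex of value $b_e$. The intervals $(v_i,v_j]$ given by its increasing edges cover $(b_1,b_e]$. On such an interval, $\Sigma\geq v_j-v_i$ by \eqref{eq:flux}. With $r_k=(b_{k+1}-b_k)/B_k$, it follows that
\[
 \sum_{k=1}^{e-1}r_k=\int_{b_1}^{b_e}\frac{\mathrm d\lambda}{\Sigma(\lambda)}\leq N-1.
\]
Finally, $B_{k+1}=B_k+b_k+r_kB_k\leq(2+r_k)B_k$. The inequality of arithmetic and geometric means and Lemma~\ref{lem:approx} finish the proof.
\end{proof}

\begin{proof}[Proof of the upper bound]
\emph{Reduction to surfaces.} Fix $0\neq f\in\fm$ and a transversal linear projection $p$ in an affine chart centred at $x$. Let $L\subset\BC^n$ be a generic plane through $0$, and let $(S,x)$ be the reduced germ $p^{-1}(L)$. It has pure dimension $2$. By Lemma~\ref{lem:connected}, the covering $p'^{-1}(L\setminus\Delta_p)$ is connected over every small ball around $0$, so $(S,x)$ is irreducible.

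The map $p:S\to L$ is transversal of degree $e$, and the restrictions $\sigma_j|_L$ have the same orders as the $\sigma_j$. By Lemma~\ref{lem:newton}, restricting $f$ to $S$ changes neither $\nu(f)$ nor $s(f)$. By B\'ezout's theorem, $(S,x)$ is a germ of a projective surface of degree at most $d$. Since the desired bound increases with $d$, we may assume that $X=S$ is a surface of degree $d$.

\emph{Counting curves.} Let $S_0$ be the minimal resolution of the normalization of $S$. Let $K$ be its canonical class and $H$ the pullback of the hyperplane class. A general hyperplane section has geometric genus at most $\binom{d-1}2$, so $K\cdot H\leq d(d-4)$. Under a birational projection onto a surface of degree $d$ in $\BP^3$, holomorphic $2$-forms on $S_0$ inject into the sections of the dualizing sheaf $\CO(d-4)$. So $p_g\leq\binom{d-1}3$.

By the cone theorem, each $K$-negative extremal ray is spanned by a curve $C$ with $-3\leq K\cdot C<0$. As $K$ is nef over $S$, such a curve has $H\cdot C\geq1$. Hence $K+3H$ is nef, and $(K+3H)^2\geq0$ gives $-K^2\leq6d^2-15d$. By Noether's formula,
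\[
 h^{1,1}(S_0)=10-8h^{0,1}+10p_g-K^2\leq\tfrac53d^3-4d^2+\tfrac{10}3d.
\]
The curves over $x$ have a negative definite intersection matrix, so there are at most $h^{1,1}-1$ of them.

Write $\fm\CO_{S_0}=\CO(-Z)\cdot\mathfrak b$, with $\mathfrak b$ of finite colength, and blow up zeros of $\mathfrak b$ until $\fm$ is invertible. Each blowup increases $-Z^2$ by at least $1$. This number starts nonnegative and ends at $e$, so there are at most $e$ blowups. Lemma~\ref{lem:graph} thus applies with $N\leq h^{1,1}-1+e$. Since $e\leq d$,
\[
 N+2e-3\leq\tfrac53d^3-4d^2+\tfrac{19}3d-4\leq\tfrac53d^3.
\]
Therefore $2+\frac{N-1}{e-1}\leq\frac{5d^3}{3(e-1)}\leq\frac{4d^3}e$.
\end{proof}

\subsection{The lower bound in Theorem~\ref{thm:C}}
By Remark~\ref{rmk:product}, it suffices to construct a surface of degree at most $d$ in $\BC^3$ to which Lemma~\ref{lem:chain} applies with $r\geq d^3/(1000e)$. Iterated tangencies, as in $(z_1-z_2^m)(z_2-z_3^m)=z_1^m$, are a classical way to produce an $\mathrm A_{r-1}$-point with $r\asymp m^3$. We use them at $e-1$ points of the blowup at once.

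\smallskip
\emph{Step 1: a plane configuration.} Let $k=2\lceil\sqrt{e-1}\,\rceil$, so that $k^2\leq8e$. We claim that there are linear forms $\ell_1,\dots,\ell_e$ and forms $h,\eta$ of degree $k$ on $\BC^3$ such that, in $\BP^2$:
\begin{itemize}
\item the lines $\ell_i=0$ are distinct and no three are concurrent;
\item $Z=\{h=\eta=0\}$ consists of $k^2$ distinct points, including all $P_i=\{\ell_i=\ell_{i+1}=0\}$.
\end{itemize}
Indeed, take $e-1$ points of a $\frac k2\times\frac k2$ grid contained in a $k\times k$ grid. They lie on a transverse intersection of two curves of degree $k$, and they impose independent conditions on forms of degree $k$. So the two curves can be deformed along with the points. The variety of chains $(\ell_1,P_1,\ell_2,\dots,P_{e-1},\ell_e)$ of incident lines and points is an iterated $\BP^1$-bundle. The second condition holds on a nonempty open subset of it, and the first on a dense open subset. This proves the claim.

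Let $A_1=\prod_{i\text{ odd}}\ell_i$, $A_2=\prod_{i\text{ even}}\ell_i$ and $A=A_1A_2$. Call the nodes of $\{A=0\}$ other than the $P_i$ \emph{extra nodes}. The form $\sum_{i<e}\prod_{j\neq i,i+1}\ell_j$ vanishes at all extra nodes and at no $P_i$. Multiply its square by one general linear form through each point of $Z\setminus\{P_1,\dots,P_{e-1}\}$. We obtain a form $B$ of degree $b=k^2+e-3\leq9e$, which vanishes at no $P_i$ and vanishes at least doubly at the extra nodes. As $BA_j$ vanishes on $Z$, Max Noether's theorem gives forms $\alpha_j,\beta_j$ with
\[
 BA_j=\alpha_jh+\beta_j\eta\qquad(j=1,2).
\]

\emph{Step 2: the surface.} Let $t$ be a linear form that vanishes at no node. For an integer $m\geq2$, set
\[
 G_j=A_j-B(\alpha_j\eta^m+\beta_jt^{mk}),\qquad\Phi=G_1G_2-Bh^m,\qquad X=\{\Phi=0\}\subset\BC^3.
\]
Put $L=2b+(m-1)k\geq mk$ and $\gamma=b+mk-e\geq1$. The second term of $G_j$ is homogeneous of degree $\deg A_j+L$. So $\deg\Phi\leq e+2L$, and the initial form of $\Phi$ at $0$ is the reduced form $A$. The exceptional divisor of the blowup of $X$ at $0$ is therefore the reduced curve $\{A=0\}$, and the blowup is smooth at the smooth points of this curve.

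All nodes lie in the chart $z=t\cdot(1,\xi)$, $\xi\in\BC^2$. We use the same letters for the dehomogenized forms, which are functions of $\xi$. In this chart the blowup is defined by
\[
 \widetilde\Phi=\widetilde G_1\widetilde G_2-t^\gamma Bh^m,\qquad\widetilde G_j=A_j-t^LB(\alpha_j\eta^m+\beta_j).
\]
By the Morse lemma with a parameter, near each node there are coordinates $(u',v',t)$ in which $\widetilde\Phi=u'v'+c(t)$.

\smallskip
\emph{Step 3: the nodes.} We have $\widetilde\Phi\equiv A$ modulo $B$. So $\widetilde\Phi(t,\cdot)$ vanishes doubly at each extra node, for all $t$. Hence $c\equiv0$ there, and normalization separates the two lines.

Near $P_i$ the function $B$ is a unit, and
\[
 B\widetilde G_j=\alpha_ju+\beta_jv,\qquad\text{where}\quad u=h-t^LB^2\eta^m,\quad v=\eta-t^LB^2.
\]
The functions $(u,v,t)$ are local coordinates. On the curve $\Gamma=\{u=v=0\}$, parametrized by $t$, the function $\eta$ has order $L$ and $h$ has order $M=(m+1)L$. Thus $\widetilde\Phi|_\Gamma$ has order
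\[
 r:=\gamma+mM\geq m^3k.
\]
The derivatives $\partial_\xi\widetilde\Phi$ have order at least $\gamma+(m-1)M>r/2$ on $\Gamma$, and they generate the ideal $(u',v')$. So $u'v'|_\Gamma$ has order greater than $r$, and $c$ has order exactly $r$. The blowup therefore has the form $u'v'=t^r$ at $P_i$, up to a unit. The two lines through $P_i$ are $\BQ$-Cartier there, with intersection number $1/r$.

\smallskip
\emph{Step 4: conclusion.} On the normalized blowup, the exceptional divisor $F$ is a chain of $e$ lines, and $\CO(-F)$ has degree $1$ on each. By Lemma~\ref{lem:chain}, $(X,0)$ is irreducible of multiplicity $e$ and $\Lambda(X,0)\geq r^{e-1}$. We keep only the algebraic component of $X$ through $0$.

Given $d\geq100e$, take $m=\lfloor d/4k\rfloor$. Since $k\leq2e$, we have $m\geq d/5k\geq2$. Then
\[
 \deg\Phi\leq e+4b+2mk\leq37e+\frac d2\leq d,\qquad r\geq\frac{d^3}{125k^2}\geq\frac{d^3}{1000e}.
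\]
This proves the lower bound. The last assertion of Theorem~\ref{thm:C} follows by taking $e=\lfloor d/100\rfloor$ in the lower bound and using $e\leq d$ in the upper bound. \qed

\section{Extremal functions and final remarks}\label{sec:ext}

\subsection{Proof of Theorem~\ref{thm:D}}
(i) Let $\fa=(g_j)_j$ be $\fm$-primary. The function $\frac12\log\sum|g_j|^2$ has $\nu=\mathrm e(\fa^{[1]};\fm^{[n-1]})$ and $s=\overline{\ord}_x(\fa)$ \cite[Rmk.~3.8]{Pan}. For $\fa=(f)+\fm^l$ with $l$ large, these numbers are $\nu(f)$ and $s(f)$ by \eqref{eq:Pan}. So (i) follows from Lemma~\ref{lem:approx}.

\smallskip
(ii) Embed $(X,x)$ in $(\BC^N,0)$ and choose $f_k\in\fm$ with $\nu(f_k)/s(f_k)\to\Lambda(X,x)$. Truncating $f_k$ at a high order does not change the numbers $\ord_{E_i}f_k$. We may thus take the $f_k$ to be polynomials with $|f_k|\leq1$ on the unit ball.

By Izumi's theorem \cite{Izu,Rees}, the ratios $\ord_{E_i}(f_k)/s(f_k)$ are bounded. Along a subsequence they converge to numbers $a_i\geq m_i$. Choose $c_k>0$ such that $c_k\ord_{E_i}f_k\geq a_i$ and $c_k\ord_{E_i}f_k\to a_i$ for all $i$. For $l\geq\max a_i$, set
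\[
 \vph=\log\Big(|z|^l+\sum_{k\geq1}2^{-k}|f_k|^{c_k}\Big).
\]
This function is psh on the ball and locally bounded off $0$. Since $\vph\geq c_k\log|f_k|-k\log2$ for every $k$, we have $a_i(\vph)\leq a_i$. On a unit coordinate polydisc of $\wX$ in which $E_i=\{z_1=0\}$, the Schwarz lemma gives $|\pi^*f_k|^{c_k}\leq|z_1|^{a_i}$ for all $k$. Hence $a_i(\vph)=a_i$, and \eqref{eq:Pan} shows that $\vph$ has ratio $\Lambda(X,x)$.

\smallskip
Part (iii) is the content of the next example. The obstruction is a non-torsion line bundle of degree zero, an idea that goes back to Zariski and was used for complete ideals by Cutkosky \cite{Cut}.

\begin{eg}
Let $C$ be an elliptic curve with origin $o$. Let $Q_1,Q_2,Q_3\neq o$ be distinct points whose sum is not torsion. Blow up $C\times C$ at the six points $(Q_j,o)$ and $(o,Q_j)$. The strict transforms $E_1,E_2$ of the two axes satisfy $E_i^2=-3$ and $E_1\cdot E_2=1$. By Grauert's criterion, $E=E_1+E_2$ is the exceptional divisor of a resolution $\pi:\wX\to X$ of a normal germ $(X,x)$.

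Since $(-2E-K_{\wX})\cdot E_i=1$, relative Kodaira vanishing gives $R^1\pi_*\CO(-2E)=0$. The bundle $\CO_E(-E)$ has degree $2$ on both elliptic curves, so it is globally generated. Its sections lift to $\wX$, whence $\fm\CO_{\wX}=\CO(-E)$. Thus $\mult(X,x)=4$, and \eqref{eq:Pan} becomes
\begin{equation}\label{eq:ex}
 \nu=2(a_1+a_2),\qquad s=\min\{a_1,a_2\}.
\end{equation}
Let $0\neq f\in\fm$ have orders $a_1,a_2$. The strict transform of $\operatorname{div}f$ cuts on $E_1$ an effective divisor that is linearly equivalent to $a_1([Q_1]+[Q_2]+[Q_3])-a_2[o]$. So $a_2\leq3a_1$, and equality would make $Q_1+Q_2+Q_3$ torsion. By symmetry,
\begin{equation}\label{eq:strict}
 a_2<3a_1\qquad\text{and}\qquad a_1<3a_2.
\end{equation}
Conversely, \eqref{eq:strict} means that $-a_1E_1-a_2E_2$ is ample near $E$. So every rational ratio $a_2/a_1$ in $(\frac13,3)$ occurs. Hence $\Lambda(X,x)=8$, whereas $\nu(f)<8s(f)$ for every $f$. A function $c\log\sum|g_j|^2+O(1)$ has the same ratio $\nu/s$ as a general linear combination of the $g_j$, so it is not extremal.

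For $n>2$, take $X\times\BC^{n-2}$ and the normalized blowup of $\wX\times\BC^{n-2}$ along $E\times\{0\}$. The maximal ideal pulls back to the ideal of a reduced divisor with two components. They are exchanged by the symmetry of $C\times C$, and the multiplicity is still $4$, so \eqref{eq:ex} remains true. The orders of $f=\sum f_\alpha w^\alpha$ along them are $a_i=\min_\alpha(\ord_{E_i}f_\alpha+|\alpha|)$. These again satisfy \eqref{eq:strict} when $f$ vanishes at $(x,0)$, and the same conclusion follows.
\end{eg}

\subsection{Remarks and a question}

\begin{rmk}
Irreducibility at $x$ cannot be dropped. Suppose that $f$ vanishes identically on one component of $(X,x)$ but not on another. As $l\to\infty$, the functions $\log(|f|+\psi_x^l)$ have bounded slope and unbounded Demailly--Lelong number.
\end{rmk}

\begin{rmk}
The lower bound in Theorem~\ref{thm:C} needs some restriction on $e/d$. If $e=d$, then $X$ is a cone with vertex $x$, and $\Lambda(X,x)=d$ by Theorem~\ref{thm:A}. We have not tried to optimize the constants $4$, $100$ and $1000$.
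\end{rmk}

The surfaces constructed in Section~\ref{sec:degree} are irreducible at $x$, but for $e\geq3$ they have double lines. For arithmetically normal varieties, \cite[Main Thm.~1]{Pol} states a containment of symbolic powers whose constant is the degree. The analogous inequality $\Lambda(X,x)\leq\deg X$ is false, since a normal cubic surface with an $\mathrm A_5$-point has $\Lambda=6$. We do not know the answer to the following.

\begin{ques}
Does the lower bound in Theorem~\ref{thm:C} still hold, with other absolute constants, if only normal varieties are allowed?
\end{ques}

\end{document}
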